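\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[skip=0.45\baselineskip plus 2pt,indent=0pt]{parskip}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=\textnormal{(\roman*)},leftmargin=3em}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathsf U}
\newcommand{\x}{\boldsymbol x}
\newcommand{\z}{\boldsymbol z}
\newcommand{\eps}{\varepsilon}
\title{\bfseries A short proof of Turing universality\\
for hypergraph Tur\'an densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
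\maketitle

\begin{abstract}
Li and Liu proved that there are a rational number $\tau_3$ and a primitive
recursive map from binary words $\beta$ to $3$-graphs $P_\beta$ such that the
Tur\'an density of $P_\beta$ exceeds $\tau_3$ if a fixed universal machine halts
on $\beta$, and equals $\tau_3$ otherwise. We give a short elementary proof of
this theorem and of its extension to finite families in every uniformity. Our
threshold is the normalized Lagrangian of a complete $3$-graph. One application
of the Motzkin--Straus inequality replaces the system of vertex codes in the
original proof, and a count in a three-dimensional array replaces its spectral
and sampling arguments.
\end{abstract}

\section{Introduction}\label{sec:intro}

An $r$-graph consists of a finite vertex set and a collection of its
$r$-subsets, called edges. Given a family $\cF$ of $r$-graphs, write
$\operatorname{ex}(n,\cF)$ for the maximum number of edges in an $r$-graph on
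$n$ vertices that contains no member of $\cF$. The \emph{Tur\'an density} of
$\cF$ is
\[
 \pi(\cF)\coloneqq\lim_{n\to\infty}\frac{\operatorname{ex}(n,\cF)}{\binom nr},
\]
and $\pi(P)$ abbreviates $\pi(\{P\})$.

When $r=2$, the density of a finite family can be read off from chromatic
numbers~\cite{ESi,ESt}. For every $r$ it can be computed to any given
precision; see~\cite[Section~2]{Kee}. Li and Liu showed that exact comparison
with a rational number is nevertheless as hard as the halting problem, already
for one forbidden $3$-graph and one fixed rational. Throughout, $\U$ is a fixed
deterministic universal Turing machine.

\begin{theorem}[{Li and Liu~\cite[Theorem~1.1]{LL}}]\label{thm:single}
There are an explicit rational $\tau_3\in(0,1)$ and a primitive recursive map
assigning a $3$-graph $P_\beta$ to every binary word $\beta$ such that
$\pi(P_\beta)=\tau_3$ if $\U(\beta)$ does not halt, and $\pi(P_\beta)>\tau_3$ if
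$\U(\beta)$ halts.
\end{theorem}

The purpose of this paper is to give a simpler proof. The value of $\tau_3$
depends on the construction, and ours differs from the one in~\cite{LL}. It is
\begin{equation}\label{eq:tau}
 \tau_3\coloneqq\frac{q(q+1)}{(q+2)^2},\qquad q\coloneqq10^{24},
\end{equation}
the limiting density of the balanced blowups of the complete $3$-graph
$K_{q+2}$.

We also obtain the version for all uniformities. For nonnegative vertex weights
$\x$ on an $r$-graph $G$, put
$\lambda(G;\x)\coloneqq\sum_{e\in G}\prod_{v\in e}x_v$. The \emph{Lagrangian}
$\lambda(G)$ is the maximum of $\lambda(G;\x)$ over \emph{probability
weightings}, that is, those of total weight $1$.

\begin{theorem}[{Li and Liu~\cite[Theorem~1.2]{LL}}]\label{thm:all}
For $r\ge3$, let $\tau_r\coloneqq\frac{27r!}{6r^r}\tau_3$. There are finite
families $\cF_{r,\beta}$ of $r$-graphs, primitive recursive in $r$ and $\beta$,
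and an $r$-graph $K_{*,r}$ independent of $\beta$, such that the following hold.
\begin{enumerate}
\item We have $\cF_{3,\beta}=\{P_\beta\}$ and
$\pi(\cF_{r,\beta})=\frac{27r!}{6r^r}\pi(P_\beta)$. Hence $\pi(\cF_{r,\beta})$
equals $\tau_r$ if $\U(\beta)$ does not halt, and exceeds $\tau_r$ if it halts.
\item All blowups of $K_{*,r}$ are $\cF_{r,\beta}$-free. Moreover
$r!\lambda(K_{*,r})=\tau_r$, and the uniform weighting attains this value.
\end{enumerate}
\end{theorem}

Li and Liu go on to apply these theorems to extremal structure and to logical
independence. We do not revisit those applications.

Undecidability of comparison with a rational threshold is attributed
in~\cite{LL} to earlier work of Li, Liu and Liu, as is the removal of named
roots by bounded search, which we use in Lemma~\ref{lem:bounded}. More recently,
Xiao and Yang~\cite{XY} gave a general method for passing from a finite family
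to a single forbidden hypergraph. It transforms the density, takes a
reconstruction property as a hypothesis, and uses orthogonal decompositions on
product spaces. We know of no proof of Theorem~\ref{thm:single} other than the
original one.

\paragraph{Proof outline.}
We keep the overall plan of~\cite{LL}. A computation is stored in matchings on
a set of data vertices, and the matchings are stored in the links of $q$ roots.
One edge on three data vertices gives a small gain. If the machine does not
halt, some matching is incomplete, and an estimate along a path shows that the
resulting loss outweighs the gain. The $3$-graph $P_\beta$ is a product of
extensions of illegal $3$-graphs, all containing a fixed union of cliques. From
a homomorphism of $P_\beta$ into one of the intended constructions, one selects
several maps on one factor and uses them to show that this factor is legal. All
of these ideas, and the suspension giving Theorem~\ref{thm:all}, are taken
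from~\cite{LL}. We replace the two steps that make the original proof long.

The first is the upper bound. In~\cite[Section~4]{LL}, each data vertex
announces its type through a code in its link. This requires a family of codes,
many auxiliary types, a cubic tuned to have a rational maximum, and separate
estimates for vertices with ambiguous codes. Our data vertices have no types or
codes. We require the links of most roots to lie in a common triangle-free graph
$L_0$, and the remaining links to meet $L_0$ in matchings. The Motzkin--Straus
inequality then compares the whole $3$-graph directly with $K_{q+2}$
(Proposition~\ref{prop:upper}). The letters of the computation are recorded as
cycle lengths.

The second is the selection of a factor. In~\cite[Section~5.2]{LL}, this uses
the spectrum of a product of complete graphs, a fourth-moment bound for
intersecting families, and a sampling scheme. We instead group the factors into
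two or three blocks and count cells in a square and a cube
(Lemma~\ref{lem:select}). The argument is modeled on the decisive-coalition
proof of Arrow's theorem~\cite{Arr}. Related statements for colorings of powers
of complete graphs appear in~\cite{GL,BG}. As there are no codes to recover,
five maps and a majority vote then suffice for the reconstruction.

Section~\ref{sec:prelim} lists the classical facts that we quote; no result
of~\cite{LL} is assumed. Sections~\ref{sec:comp} and~\ref{sec:weighted} contain
the encoding and the upper bound. Theorem~\ref{thm:single} is proved in
Section~\ref{sec:single}, and Theorem~\ref{thm:all} in Section~\ref{sec:susp}.

\section{Lagrangians, extensions and products}\label{sec:prelim}

A \emph{homomorphism} $F\to G$ is a map of vertices that sends every edge onto
an edge. We call $G$ \emph{$\cF$-hom-free} if no member of $\cF$ has a
homomorphism to $G$. Equivalently, all blowups of $G$ are $\cF$-free. We say
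that $G$ \emph{covers pairs} if any two of its vertices lie in a common edge. We
use three classical facts.
\begin{enumerate}[label=\textnormal{(F\arabic*)}]
\item For a finite family $\cF$ of $r$-graphs with edges, $\pi(\cF)$ is the
supremum of $r!\lambda(G)$ over all $\cF$-hom-free $G$. The supremum is
unchanged if $G$ is required to cover pairs. See~\cite{FR}
and~\cite[Sections~2--3]{Kee}.
\item If $L$ is a triangle-free graph with nonnegative vertex weights of total
$t$, then $\lambda(L;\x)\le t^2/4$ (Motzkin and Straus~\cite{MS}).
\item The uniform weighting of a complete $3$-graph is optimal (Maclaurin's
inequality). In particular, $6\lambda(K_{q+2})=\tau_3>1-3/q$.
\end{enumerate}

The \emph{extension} $E(A)$ of an $r$-graph $A$ is obtained by adding, for every
pair of vertices of $A$, an edge consisting of this pair and $r-2$ new vertices;
compare~\cite{Mub}. A homomorphism from $E(A)$ is injective on $V(A)$. Hence
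\begin{equation}\label{eq:ext}
 \text{$E(A)\to G$ implies that $G$ contains $A$, and the converse holds if $G$
 covers pairs.}
\end{equation}
The \emph{product} of $3$-graphs $G_1,\dots,G_d$ has vertex set
$\prod_iV(G_i)$. Three of its vertices form an edge if, for every $i$, their
$i$th coordinates form an edge of $G_i$. The projections onto the factors are
homomorphisms.

\section{Periodic tableaux and matching systems}\label{sec:comp}

We first express halting by a local rule on colorings of $\Z^2$, and then by a
local rule on six matchings.

\subsection{Tableaux}

Given a set of \emph{allowed} $3\times3$ arrays over the letters
$[k]=\{1,\dots,k\}$, a \emph{tableau} is a map $\chi\colon\Z^2\to[k]$ for which
every window $(\chi(a+i,b+j))_{0\le i,j\le2}$ is allowed. It is \emph{periodic}
if it factors through $(\Z/\ell\Z)^2$ for some $\ell\ge1$. The next lemma is the
usual space--time encoding from the theory of tilings; compare~\cite{Wang,GK}.

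\begin{lemma}\label{lem:tableau}
From $\beta$ one can compute, primitive recursively, an integer $k\ge3$ and a
set of allowed windows over $[k]$, including the all-$1$ window, such that
$\U(\beta)$ halts if and only if some periodic tableau uses the letter $k$.
\end{lemma}
\begin{proof}
Let $\mathsf Z$ be a deterministic machine with one tape, infinite to the right,
which starts at the left end of a blank tape, writes $\beta$, and simulates
$\U$. We may assume that it never tries to leave the tape, and we regard a
halting configuration as its own successor. The letters are the tape symbols,
the \emph{heads} (pairs of a state and a tape symbol), and three \emph{walls}
$\mathtt h,\mathtt v,+$. Number them so that the blank is $1$ and $+$ is $k$.

We require the cells lettered $\mathtt h$ or $+$ to form a union of pairwise
nonadjacent rows, and the cells lettered $\mathtt v$ or $+$ to form a union of
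pairwise nonadjacent columns. At each cell $c$ that is not a wall, we impose
three more conditions.
\begin{enumerate}
\item If the cell below $c$ is a wall, then the letter of $c$ is (initial state,
blank) when the left neighbor of $c$ is a wall, and blank otherwise.
\item If the cell below $c$ is not a wall, then the three nearest cells in the
row below contain at most one head, and they determine the letter of $c$ by one
step of $\mathsf Z$. Here walls are read as blanks.
\item If $c$ is a nonhalting head, then neither the cell above $c$ nor the
neighbor to which the head is about to move is a wall.
\end{enumerate}
All these conditions can be checked in $3\times3$ windows, and the all-blank
coloring satisfies them.

If $\mathsf Z$ halts, write its successive configurations in the rows of a large
square, and repeat the square periodically with walls between the copies.
Conversely, a periodic tableau that uses $+$ has infinitely many wall rows and
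wall columns, so it contains a nonempty wall-free rectangle surrounded by walls.
By (i), the bottom row of this rectangle is the initial configuration. By (ii)
and (iii), the head stays inside and each later row is the next configuration.
By (iii), the head in the top row has halted.
\end{proof}

\subsection{Six matchings}

From now on, fix $\beta$ and take $k$ and the allowed windows from
Lemma~\ref{lem:tableau}. A \emph{system} consists of a finite set $D$, six
matchings $M_1,\dots,M_6$ on $D$, and a set of \emph{marked} vertices. The
matchings may share edges. View each $M_i$ as the partial map sending a vertex
to its partner, and form the partial maps
\[
 g_1\coloneqq M_1M_2,\qquad g_2\coloneqq M_3M_4,\qquad g_3\coloneqq M_5M_6.
\]
A vertex $v$ has \emph{letter} $c\in[k]$ if $c$ is the least positive integer
with $g_3^cv=v$. The system is \emph{consistent} if every $v\in D$ satisfies the
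following conditions.
\begin{enumerate}[label=\textnormal{(C\arabic*)}]
\item If $g_1g_2v$ and $g_2g_1v$ are both defined, then they are equal.
\item If $g_3^kv$ is defined, then $v$ has a letter.
\item If the vertices $g_1^ig_2^jv$ with $0\le i,j\le2$ are all defined and have
letters, then these letters form an allowed window.
\item If $v$ is marked and has a letter, then this letter is $k$.
\end{enumerate}
A violation at $v$ is exhibited by at most nine walks from $v$ along matching
edges, each of positive length at most $2k+8$, together with the mark on $v$ in
the case of (C4). It remains a violation in every system containing these walks
and this mark. Thus consistency is preserved by deleting vertices, edges or
marks, and by adding vertices that lie in no edge.

\begin{lemma}\label{lem:open}
Suppose that $\U(\beta)$ does not halt. In a consistent system, every marked
vertex is joined by a path in $M_1\cup\dots\cup M_6$, possibly of length zero,
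to a vertex missed by some $M_i$.
\end{lemma}
\begin{proof}
Otherwise all six matchings are perfect on the component of some marked vertex
$v$. Then $g_1,g_2,g_3$ permute this finite component. By (C1) and (C2), $g_1$
and $g_2$ commute on it and each of its vertices has a letter. Let $\chi(a,b)$
be the letter of $g_1^ag_2^bv$. By (C3) and (C4), $\chi$ is a periodic tableau
with $\chi(0,0)=k$, contrary to Lemma~\ref{lem:tableau}.
\end{proof}

Call a system \emph{full} if $D$ is divided into two \emph{sides} and each $M_i$
is a perfect matching between the sides.

\begin{lemma}\label{lem:full}
There is a consistent full system with two vertices and no marks. If $\U(\beta)$
halts, there is also a consistent full system with exactly three marks.
\end{lemma}
\begin{proof}
For the first system, let every $M_i$ be the same single edge. Both vertices
have letter $1$, and the all-$1$ window is allowed.

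For the second, take a tableau $\chi$ of period $\ell$ that uses $k$. On
$\Omega\coloneqq(\Z/\ell\Z)^2\times\Z/k!\Z$, let $\sigma_1$ and $\sigma_2$ add
$1$ to the first and second coordinate, respectively, and let
\[
 \sigma_3(a,b,c)\coloneqq\bigl(a,\,b,\,c+k!/\chi(a,b)\bigr).
\]
Every permutation of a finite set is a product of two involutions, since on each
cycle the shift $y\mapsto y+1$ is the reflection $y\mapsto-y$ followed by
$y\mapsto1-y$. Write $\sigma_j=\iota_{2j-1}\iota_{2j}$ in this way. On
$D\coloneqq\Omega\times\{+,-\}$, let $M_i$ match $(\omega,\pm)$ with
$(\iota_i\omega,\mp)$. Then $g_j$ acts as $\sigma_j$ on both sides, so the
vertices over $(a,b)$ have letter $\chi(a,b)$, and (C1)--(C3) hold. At least
$2\cdot k!$ vertices have letter $k$; mark three of them.
\end{proof}

\section{A weighted construction over the complete 3-graph}\label{sec:weighted}

We now store a system in the links of $q$ roots. Besides $q=10^{24}$, we use the
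constants
\[
 p\coloneqq10^4,\qquad \eps\coloneqq1/p,\qquad n\coloneqq0.9q.
\]
Let $H$ be a disjoint union of $n/p$ copies of the complete $3$-graph $K_p$, on
the vertex set $[n]$.

\subsection{Legal rootings and models}

Partition $[q]$ into a set $Q_0$ of size $0.7q$ and sets $Q_1,\dots,Q_6$ of size
$0.05q$. A \emph{rooting} of a $3$-graph $G$ assigns distinct labels from $[q]$
to some of its vertices, called \emph{roots}. A root has \emph{type} $i$ if its
label lies in $Q_i$. The other vertices form the set $D$ of \emph{data}
vertices. For $0\le i\le6$, let $L_i$ be the graph on $D$ consisting of the
pairs that form an edge of $G$ with at least one root of type $i$. The rooting
is \emph{legal} if the following hold.
\begin{enumerate}[label=\textnormal{(R\arabic*)}]
\item The graph $L_0$ is triangle-free, and $M_i\coloneqq L_0\cap L_i$ is a
matching for $1\le i\le6$.
\item At most one edge of $G$ lies inside $D$.
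\item The system $(D,M_1,\dots,M_6)$ is consistent, where the marked vertices
are those of the edge inside $D$, if there is one.
\end{enumerate}
A $3$-graph is \emph{legal} if it has a legal rooting, and \emph{illegal}
otherwise. The restriction of a legal rooting to a subgraph is legal.

A consistent full system on $D$ with zero or three marks defines a $3$-graph
$T$, which we call a \emph{model}. Its vertices are the roots $[q]$ and the data
vertices $D$. Its edges are
\begin{itemize}
\item all triples with at least two roots;
\item the triples $\rho uv$ with $\rho\in Q_0$ and $u,v\in D$ on opposite sides;
\item the triples $\rho uv$ with $\rho\in Q_i$, $1\le i\le6$, where $u,v\in D$
lie on the same side or $uv\in M_i$;
\item the triple of marked vertices, if there are marks.
\end{itemize}

\begin{lemma}\label{lem:models}
The complete $3$-graph $K_{q+2}$ is a model. If $\U(\beta)$ halts, then some
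model $T$ satisfies $6\lambda(T)>\tau_3$.
\end{lemma}
\begin{proof}
The first system in Lemma~\ref{lem:full} gives $K_{q+2}$. Let $T$ be the model
of the second, and let $m$ be the size of each side. Since $2\binom m2+m=m^2$,
every root forms an edge with exactly $m^2$ data pairs. Give weight $1/(q+2)$ to
each root and weight $1/(m(q+2))$ to each data vertex. The edges containing a
root contribute
\[
 \frac{\binom q3+2\binom q2+q}{(q+2)^3}=\frac{\tau_3}6,
\]
and the marked triple adds a positive amount.
\end{proof}

\subsection{The upper bound}

The following crude estimates make the root weights nearly uniform. They also
supply the copy of $H$ needed in Section~\ref{sec:single}. Write $x(Y)$ for the
total weight of a vertex set $Y$.

\begin{lemma}\label{lem:dense}
Let $\x$ be a probability weighting of a $3$-graph $G$ with
$6\lambda(G;\x)>\tau_3$. Then
\begin{enumerate}
\item $\sum_vx_v^2\le(1+\eps)/q$;
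\item $x(Y)\le\eps$ whenever $G[Y]$ contains no $K_p$;
\item $G$ contains $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Three independent samples from $\x$ fail to form an edge with probability
$1-6\lambda(G;\x)<3/q$.

A vertex $v$ is sampled at least twice with probability
$3x_v^2-2x_v^3\ge x_v^2$, and these events are disjoint for different $v$. Hence
$x_v<\sqrt{3/q}<\eps$ for all $v$, and then $(3-2\eps)\sum_vx_v^2<3/q$. This
gives (i).

For (ii), assume $x(Y)>0$ and take $p$ independent samples conditioned to lie in
$Y$. Some three of them always fail to form an edge, so a given three fail with
probability at least $1/\binom p3$. Thus $x(Y)^3\le3\binom p3/q<p^3/q=\eps^3$.

For (iii), let $Z$ be the vertex set of a maximal family of disjoint copies of
$K_p$. By (ii), $x(Z)\ge1-\eps$. By Cauchy--Schwarz and (i),
$|Z|\ge(1-\eps)^2q/(1+\eps)>n$.
\end{proof}

\begin{proposition}\label{prop:upper}
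If $\U(\beta)$ does not halt, then $6\lambda(G)\le\tau_3$ for every legal
$3$-graph $G$.
\end{proposition}
\begin{proof}
Fix a legal rooting, and suppose that $6\lambda(G;\x)>\tau_3$ for a probability
weighting $\x$. Let $z_\rho$ be the weight of the root labeled $\rho$, with
$z_\rho=0$ for unused labels. Let $s_i$ be the total weight of the roots of type
$i$, and put $t\coloneqq x(D)$. Lemma~\ref{lem:dense} and (R2) give $t\le\eps$
and
\[
 \sum_{\rho\in[q]}\Bigl(z_\rho-\frac1q\Bigr)^2
 =\sum_{\rho\in[q]}z_\rho^2-\frac{1-2t}q\le\frac{3\eps}q.
\]
By Cauchy--Schwarz, $\sum_\rho|z_\rho-1/q|\le\sqrt{3\eps}<0.02$. Therefore
$s_0>1/2$, and $s_i>0.03$ for every $i$.

We first bound the edges that contain a root. Define the \emph{defect} of $M_i$
by
\[
 \Delta_i\coloneqq\sum_{v\in D}x_v^2-2\lambda(M_i;\x)
 =\sum_{uv\in M_i}(x_u-x_v)^2+\sum_{v\in D\text{ missed by }M_i}x_v^2,
\]
and put $\Delta\coloneqq\Delta_1+\dots+\Delta_6$. All pairs in $D$ together have
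weight $\frac12(t^2-\sum_{v\in D}x_v^2)$. Hence, for $1\le i\le6$,
\[
 \lambda(L_0;\x)+\lambda(L_i;\x)=\lambda(L_0\cup L_i;\x)+\lambda(M_i;\x)
 \le\frac{t^2-\Delta_i}2.
\]
Also $\lambda(L_0;\x)\le t^2/4$ by (F2), and $s_0>s_1+\dots+s_6$. The edges with
exactly one root therefore contribute at most
\begin{align*}
 \sum_{i=0}^6s_i\lambda(L_i;\x)
 &=\sum_{i=1}^6s_i\bigl[\lambda(L_0;\x)+\lambda(L_i;\x)\bigr]
   +\Bigl(s_0-\sum_{i=1}^6s_i\Bigr)\lambda(L_0;\x)\\
 &\le(1-t)\frac{t^2}4-\frac\Delta{100}.
\end{align*}
The edges with at least two roots contribute at most $e_3(\z)+te_2(\z)$, where
$e_j$ is the $j$th elementary symmetric polynomial. By (F3),
\[
 e_3(\z)+te_2(\z)+(1-t)\frac{t^2}4
 =\lambda\Bigl(K_{q+2};\bigl(z_1,\dots,z_q,\tfrac t2,\tfrac t2\bigr)\Bigr)
 \le\frac{\tau_3}6.
\]
So the edges containing a root contribute at most $\tau_3/6-\Delta/100$. It
follows that there is an edge inside $D$, of weight greater than $\Delta/100$.

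Let $a>0$ be the largest vertex weight on this edge. Take the path given by
Lemma~\ref{lem:open} from a marked vertex of weight $a$. List the weights along
it as $a_0=a,a_1,\dots$, and append a final term $0$. Let $h\ge1$ be the first
index with $a_h\le a/2$. Then $t\ge a_0+\dots+a_{h-1}\ge ha/2$. The squared
differences of consecutive terms are distinct summands of $\Delta$; for the
appended term, this holds because some matching misses the end of the path.
By Cauchy--Schwarz,
\[
 \Delta\ge\sum_{j<h}(a_j-a_{j+1})^2\ge\frac{a^2}{4h}.
\]
The edge inside $D$ thus has weight at most $a^3\le8t\Delta\le\Delta/100$, a
contradiction.
\end{proof}

\subsection{Bounded illegal subgraphs}

Put $N_0\coloneqq n$ and $N_{i+1}\coloneqq N_i+100k(N_i+1)^q$, and let
$N\coloneqq N_{q+1}$. Thus $N$ is a fixed polynomial in $k$.

\begin{lemma}\label{lem:bounded}
If $G$ is illegal, then every set $W_0$ of $n$ vertices lies in a set $W$ of at
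most $N$ vertices such that $G[W]$ is illegal.
\end{lemma}
\begin{proof}
For any rooting, a failure of (R1)--(R3) is already visible on the roots
together with at most $100k$ data vertices, because $9(2k+9)+3\le100k$. Given
$W_i$, consider the at most $(|W_i|+1)^q$ rootings of $G$ whose roots lie in
$W_i$. None is legal. Obtain $W_{i+1}$ from $W_i$ by adding such a set of data
vertices for each of them, and put $W\coloneqq W_{q+1}$. Then $|W|\le N$.

A rooting of $G[W]$ has at most $q$ roots, so for some $0\le i\le q$ it has no
root in $W_{i+1}\setminus W_i$. Its restriction to $G[W_{i+1}]$ has all its
roots in $W_i$, and is therefore not legal by construction. Hence the rooting of
$G[W]$ is not legal either.
\end{proof}

\section{One forbidden 3-graph}\label{sec:single}

Let $A_1,\dots,A_d$ list the illegal $3$-graphs that have vertex set $[m]$ for
some $n\le m\le N$ and include all edges of $H$. By (R2), every complete
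$3$-graph of order at least $q+4$ is illegal, so $d\ge3$. Define
\[
 P_\beta\coloneqq\prod_{i=1}^dE(A_i).
\]
Two vertices of $\prod_iV(A_i)$ that differ in every coordinate lie in a common
edge of $P_\beta$. Consequently, under any homomorphism from $P_\beta$,
\begin{equation}\label{eq:distinct}
 \text{vertices of $\textstyle\prod_iV(A_i)$ with the same image agree in some
 coordinate.}
\end{equation}
The next two lemmas show that $P_\beta$ has no homomorphism to a model.

\subsection{Selecting a factor}

\begin{lemma}\label{lem:select}
Let $\phi\colon P_\beta\to T$ be a homomorphism to a model. Then for some
$A\in\{A_1,\dots,A_d\}$ there are maps $f_1,\dots,f_5\colon V(A)\to V(T)$ such
that
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $f_a(u)\ne f_b(v)$ whenever $u\ne v$ and $a\ne b$;
\item no $f_a$ sends two vertices to the same root;
\item $\{f_a(u),f_b(v),f_c(w)\}\in T$ whenever $uvw\in A$ and $a,b,c$ are
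distinct.
\end{enumerate}
\end{lemma}
\begin{proof}
A partition of $[d]$ into nonempty blocks $S_1,\dots,S_\ell$ defines an array
with cell set $[n]^\ell$. The cell $(y_1,\dots,y_\ell)$ stands for the vertex of
$P_\beta$ whose coordinates in $S_i$ all equal $y_i$, for each $i$. The
\emph{entry} of the cell is the image of this vertex under $\phi$.

In each such array, at most a proportion $3\eps$ of the cells hold data
vertices. Indeed, let $\theta$ be a permutation of $[n]$ whose cycles are the
cliques of $H$, and let it act on all positions of a cell simultaneously. Each
orbit consists of $p$ cells spanning a $K_p$ in $P_\beta$. Their entries span a
$K_p$ in $T$. At most three of these entries are data vertices, since $T$ has at
most one edge without a root.

For a nonempty proper subset $S$ of $[d]$, the \emph{$S$-grid} is the array of
the partition $(S,[d]\setminus S)$, with rows indexed by $y_1$. By
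\eqref{eq:distinct}, two cells with the same entry share a row or a column. An
entry that is repeated in a row is therefore confined to that row, and likewise
for columns. Call $S$ \emph{dominant} if more than $q/2$ roots are each repeated
in some row of the $S$-grid. Complementing $S$ transposes the grid, so $S$ and
$[d]\setminus S$ cannot both be dominant.

\begin{claim}\label{clm:three}
Every partition of $[d]$ into three nonempty blocks $S_1,S_2,S_3$ has a dominant
block.
\end{claim}
\begin{proof}
Consider the cube $[n]^3$ defined by the partition. Call a root \emph{$i$-flat}
if all cells holding it, if any, lie in one plane $y_i=\text{const}$.

A root that is $i$-flat for no $i$ occupies at most $6n$ cells. To see this, fix
a cell $y$ holding it and, for each $i$, a cell $y^{(i)}$ holding it with
$y^{(i)}_i\ne y_i$. By \eqref{eq:distinct}, any cell holding the root agrees
with $y$ in some position $i$, and then agrees with $y^{(i)}$ in one of the
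other two positions. So it lies on one of six lines.

Suppose that, for each $i$, fewer than $0.9n$ roots are $i$-flat. We can then
remove all flat roots by deleting fewer than $0.9n$ planes in each direction.
More than $n^3/1000$ cells remain. But at most $3\eps n^3$ of them hold data
vertices and at most $6nq$ hold roots, and $3\eps n^3+6nq<n^3/1000$. Hence we
may assume that at least $0.9n$ roots are $1$-flat.

The $S_1$-grid is the part of the cube where $y_2=y_3$, so each $1$-flat root is
confined to one row of this grid. Also, at least $0.9n$ roots occur more than
once in the grid. Otherwise, as no root occupies more than $n$ of its cells, we
would have $n^2\le0.9n^2+q+3\eps n^2$, which is false. At least $1.8n-q>q/2$
roots have both properties, so $S_1$ is dominant.
\end{proof}

Since $d\ge3$, a dominant set exists. Let $S$ be a minimal one. If $|S|\ge2$,
split $S$ into two nonempty parts and apply Claim~\ref{clm:three} to these parts
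and $[d]\setminus S$. The last block is not dominant, so one of the parts is,
contrary to minimality. Thus $S=\{j\}$ for some $j$.

Put $A\coloneqq A_j$, and enlarge the $\{j\}$-grid to $V(A)\times[n]$ by letting
coordinate $j$ range over all of $V(A)$. By \eqref{eq:distinct}, an entry
repeated in a row or column is still confined to it. More than $q/2$ roots are
repeated in rows, so fewer than $q/2$ columns contain a repeated root. More than
$n-q/2>4n/p$ columns remain, and hence five of them are indexed by vertices of
one clique of $H$. Let $f_1,\dots,f_5$ be these five columns. Property (a)
follows from \eqref{eq:distinct}, and (b) holds by the choice of the columns.
Property (c) holds because any three of the five column indices form an edge in
every factor.
\end{proof}

\subsection{Reconstruction by majority}

\begin{lemma}\label{lem:reconstruct}
Let $A$ be a $3$-graph and $T$ a model. If maps
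$f_1,\dots,f_5\colon V(A)\to V(T)$ satisfy \textnormal{(a)--(c)}, then $A$ is
legal.
\end{lemma}
\begin{proof}
Call $(f_1(u),\dots,f_5(u))$ the \emph{row} of $u$. If the row of $y$ contains a
root of $T$, choose an index $a(y)$ at which it does, and make $y$ a root of $A$
with label $f_{a(y)}(y)$. These labels are distinct by (a) and (b), so we have a
rooting of $A$. Let $L_i$ and $M_i$ refer to this rooting. The rows of data
vertices of $A$ consist of data vertices of $T$.

We use the following observation twice. Let $I$ be a set of at least three
indices, and suppose that $\xi_a$ is matched with $\eta_b$, in a fixed matching,
for all distinct $a,b\in I$. Then $\xi$ and $\eta$ are constant on $I$. Indeed,
$\xi_a$ and $\xi_{a'}$ have the same partner $\eta_b$ for $b\ne a,a'$, and the
argument for $\eta$ is symmetric.

Let $uv\in L_0$, and let $y$ be a root of type $0$ with $yuv\in A$. By (c), the
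vertices $f_a(u)$ and $f_b(v)$ lie on opposite sides for all distinct
$a,b\ne a(y)$. Apply the observation to the matching that pairs the two sides.
It shows that four entries in the row of $u$ lie on one side, and four entries
in the row of $v$ lie on the other. Coloring each data vertex by the majority
side of its row therefore shows that $L_0$ is bipartite.

For a data vertex $u$, let $\psi(u)$ be the entry occurring at least three times
in its row, if there is one. By (a), the partial map $\psi$ is injective.

Let $uv\in M_i$, and let $y$ and $y'$ be roots of types $0$ and $i$ that form
edges with $uv$. For distinct $a,b\notin\{a(y),a(y')\}$, the pair $f_a(u)f_b(v)$
forms edges of $T$ with roots of both types, so it belongs to the $i$th matching
of $T$. By the observation, $\psi(u)$ and $\psi(v)$ are defined and form an edge
of that matching.

Finally, let $uvw$ be an edge of $A$ on data vertices. By (c),
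$\{f_a(u),f_b(v),f_c(w)\}$ is the marked triple of $T$ for all distinct $a,b,c$.
Given any $a,a'$, we can choose $b,c$ avoiding both, so $f_a(u)=f_{a'}(u)$. The
same holds for $v$ and $w$. Thus $\psi$ maps $uvw$ onto the marked triple.

Since $\psi$ is injective, each $M_i$ is a matching and $A$ has at most one edge
on data vertices. This proves (R1) and (R2). Moreover, apart from unmarked
vertices lying in no matching edge, $\psi$ embeds the system of $A$ in the
consistent system of $T$. This proves (R3).
\end{proof}

\subsection{The density of the product}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
The integer $k$, the allowed windows and the bound $N$ are primitive recursive
in $\beta$. Listing the $A_i$ and forming the product require only bounded
searches, so $\beta\mapsto P_\beta$ is primitive recursive.

All the $A_i$ are illegal. By Lemmas~\ref{lem:select}
and~\ref{lem:reconstruct}, every model is therefore $P_\beta$-hom-free. Now (F1)
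and Lemma~\ref{lem:models} give $\pi(P_\beta)\ge\tau_3$ for every $\beta$, and
$\pi(P_\beta)>\tau_3$ if $\U(\beta)$ halts.

Suppose that $\U(\beta)$ does not halt and $\pi(P_\beta)>\tau_3$. By (F1), some
$P_\beta$-hom-free $G$ covers pairs and satisfies $6\lambda(G)>\tau_3$. It
contains $H$ by Lemma~\ref{lem:dense}, and it is illegal by
Proposition~\ref{prop:upper}. Applying Lemma~\ref{lem:bounded} to the vertex set
of a copy of $H$, we find a copy of some $A_i$ in $G$. By \eqref{eq:ext}, we
obtain $P_\beta\to E(A_i)\to G$, a contradiction.
\end{proof}

\section{Suspension to higher uniformity}\label{sec:susp}

This last step follows~\cite[Section~6]{LL}. Let $r\ge4$. For a $3$-graph $J$
and a set $S$ of $r-3$ new vertices, let $S*J$ be the $r$-graph with edges
$S\cup e$, $e\in J$. By the AM--GM inequality,
\begin{equation}\label{eq:susp}
 \lambda(S*J)=\max_{0\le t\le1}t^3\Bigl(\frac{1-t}{r-3}\Bigr)^{r-3}\lambda(J)
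 =\frac{27}{r^r}\lambda(J).
\end{equation}
The maximum is attained by giving weight $1/r$ to each vertex of $S$ and scaling
an optimal weighting of $J$ by $3/r$.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
For $r=3$, take $K_{*,3}\coloneqq K_{q+2}$, which is a model and hence
$P_\beta$-hom-free. For $r\ge4$, let $\cD$ consist of the edgeless $r$-graphs
and the $r$-graphs $S*J$ with $J$ being $P_\beta$-hom-free. This class is closed
under taking subgraphs.

Every $G\notin\cD$ has a subgraph outside $\cD$ with at most
$R\coloneqq r+\binom r3\max\{r,|V(P_\beta)|\}$ vertices. Indeed, fix an edge $e$
of $G$. For each $(r-3)$-subset $S$ of $e$, either some edge does not contain
$S$, or $G=S*J$ with $P_\beta\to J$. Keep the vertices of such an edge in the
first case, and the image of $P_\beta$ in the second. Together with $e$, the
kept vertices induce the required subgraph.

Let $\cF_{r,\beta}$ consist of the extensions $E(A)$ of all $A\notin\cD$ with
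vertex set $[m]$, $m\le R$. This family is obtained by bounded search, so it is
primitive recursive in $r$ and $\beta$. By \eqref{eq:ext}, every member of $\cD$
is $\cF_{r,\beta}$-hom-free, and every $\cF_{r,\beta}$-hom-free $r$-graph that
covers pairs lies in $\cD$. Hence (F1) and \eqref{eq:susp} give
\[
 \pi(\cF_{r,\beta})=r!\sup_{G\in\cD}\lambda(G)=\frac{27r!}{6r^r}\,\pi(P_\beta).
\]

Finally, let $K_{*,r}$ be the blowup of $S*K_{q+2}\in\cD$ with $q+2$ copies of
each vertex of $S$ and three copies of every other vertex. It is
$\cF_{r,\beta}$-hom-free and has the same Lagrangian as $S*K_{q+2}$, namely
$\tau_r/r!$. Its uniform weighting gives weight $1/r$ to each class from $S$ and
weight $3/(r(q+2))$ to each other class, and is therefore optimal.
\end{proof}

\end{document}
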